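\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\G}{\mathcal{G}}
\newcommand{\lk}{\lambda_{k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cep}{c_{\ep}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\m}[1]{m(|A^{1/2}#1|^{2})}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{open}[thm]{Open problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of uniqueness for Kirchhoff equations with non-Lipschitz nonlinear term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the abstract Kirchhoff equation
$$u''+\m{u}Au=0,\qquad u(0)=u_{0},\quad u'(0)=u_{1},$$
with $A$ a nonnegative self-adjoint operator and $m$ a nonnegative continuous function. Ghisi and Gobbino showed that regular solutions are locally unique, with no Lipschitz condition on $m$, unless the first two derivatives of $|A^{1/2}u(t)|^{2}$ both vanish at $t=0$.

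We give a simpler proof of their theorem, in both the strictly and the weakly hyperbolic case. We change time in one of two solutions so that their propagation speeds agree. Duhamel's formula and a calculus lemma then show that the time change is the identity.

\medskip
\noindent{\bf Mathematics Subject Classification 2000 (MSC2000):} 35L70, 35L80, 35L90.

\medskip
\noindent{\bf Key words:} Kirchhoff equations, uniqueness, time change, continuity modulus, Gevrey spaces.
\end{abstract}

\section{Introduction}

Throughout this note $H$ is a real Hilbert space, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a densely defined, self-adjoint, nonnegative operator on $H$. For a continuous $m:[0,+\infty)\to[0,+\infty)$ we study the equation
\begin{equation}\label{pbm:eq}
u''(t)+\m{u(t)}Au(t)=0,
\end{equation}
with initial conditions
\begin{equation}\label{pbm:data}
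u(0)=u_{0},\qquad u'(0)=u_{1}.
\end{equation}
The model case is the Kirchhoff equation
$$u_{tt}-m\left(\int_{\Omega}|\nabla u|^{2}\,dx\right)\Delta u=0$$
in an open set $\Omega\subseteq\re^{n}$. One speaks of the \emph{strictly hyperbolic} case when $m$ has a positive lower bound, and of the \emph{weakly hyperbolic} case when only $m\geq0$ is assumed.

Local solutions exist when the smoothness of the data makes up for the roughness of $m$ (see Theorem~\ref{thm:existence} below, and the survey~\cite{gg:survey}). For Lipschitz continuous $m$ their uniqueness is classical \cite{ap,as}. For non-Lipschitz $m$ it can fail, as Arosio and Spagnolo~\cite{as} showed. They also analyzed the case where $u_{0}$ and $u_{1}$ lie in one eigenspace of $A$, and found that nonuniqueness is then possible only if
\begin{equation}\label{eq:as}
\langle Au_{0},u_{1}\rangle=0
\qquad\mbox{and}\qquad
|A^{1/2}u_{1}|^{2}=\m{u_{0}}|Au_{0}|^{2}.
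\end{equation}

Ghisi and Gobbino~\cite{gg:uniq} removed the restriction to one eigenspace: regular solutions are locally unique whenever (\ref{eq:as}) does not hold. Their proof, which is also outlined in~\cite{gg:survey}, is the only one known to us. It takes $s=|A^{1/2}u|^{2}-|A^{1/2}u_{0}|^{2}$ as independent variable, and so turns (\ref{pbm:eq}) into a nonlinear system that may be singular at $s=0$. Energy estimates with singular weights, followed by a singular double integral inequality, show that this system determines the trajectory. A second uniqueness argument, for a non-Lipschitz scalar equation, then recovers the dependence on time.

In this note we prove the same theorem with no singular system and in a single step. Given two solutions $v_{1}$ and $v_{2}$, we keep the time variable of the first one, and we take as unknown the time change $\tau$ defined by
$$|A^{1/2}v_{2}(\tau(t))|^{2}=|A^{1/2}v_{1}(t)|^{2}.$$
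Let $X(t)$ be the difference in the phase space between $v_{2}$ at time $\tau(t)$ and $v_{1}$ at time $t$. The proof consists of two inequalities, valid for small $t$:
$$|X(t)|\leq Ct\max_{[0,t]}|\tau'-1|,
\qquad\qquad
|\tau'(t)-1|\leq C\max_{[0,t]}|X|.$$
The first is Duhamel's formula, because $X$ solves a \emph{linear} wave equation whose source is proportional to $\tau'-1$. The second comes from a calculus lemma, and it is here that the failure of (\ref{eq:as}) is used. Together they force $\tau'=1$ and $X=0$.

Several ingredients are borrowed. The idea of comparing solutions at equal values of $|A^{1/2}u|^{2}$ is from~\cite{gg:uniq}, and so are the device of differentiating $\langle Au,u'\rangle^{2}$ and the final continuation argument. When $\langle Au_{0},u_{1}\rangle\neq0$ the first idea is akin to the transversality criteria for ordinary differential equations (see \cite{cid,ct}). The linear estimate, Lemma~\ref{lemma:linear}, is classical: it comes from the approximated energies of Colombini, De Giorgi and Spagnolo~\cite{dgcs} and of Colombini, Jannelli and Spagnolo~\cite{cjs}, with the parameters chosen as in~\cite{gg:uniq}. We include its proof. Our contribution is the reduction to the scalar unknown $\tau$, through Lemma~\ref{lemma:time} and formula (\ref{eq:duhamel}).

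Section~\ref{sec:statements} contains the functional setting and the statement. The proof occupies section~\ref{sec:proofs}, and section~\ref{sec:open} points out two questions that it does not answer.

\section{Preliminaries and statements}\label{sec:statements}

As in~\cite{gg:uniq}, we suppose that $H$ has an orthonormal basis $\{e_{k}\}_{k\geq1}$ with $Ae_{k}=\lk^{2}e_{k}$ and $\lk\geq0$. This only lightens the notation (see Remark~\ref{rmk:spectral}). Given $\varphi:[0,+\infty)\to(0,+\infty)$, $r>0$ and $\alpha\geq0$, we denote by $\G_{\varphi,r,\alpha}(A)$ the Hilbert space of those $u\in H$ for which the squared norm
\begin{equation}\label{defn:norm}
\sum_{k=1}^{\infty}\left(1+\lk^{4\alpha}e^{r\varphi(\lk)}\right)\langle u,e_{k}\rangle^{2}
\end{equation}
is finite. It embeds continuously in $D(A^{\alpha})$. When $r(t)$ is nonincreasing, $u\in C^{j}([0,T];\G_{\varphi,r(t),\alpha}(A))$ means that $u\in C^{j}([0,T'];\G_{\varphi,r(T'),\alpha}(A))$ for all $T'\in(0,T]$.

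By a \emph{continuity modulus} we mean a continuous, increasing, subadditive function $\omega:[0,+\infty)\to[0,+\infty)$ with $\omega(0)=0$. A function $f$ is \emph{$\omega$-continuous} if $|f(a)-f(b)|\leq L\,\omega(|a-b|)$ for some constant $L$ and all $a$, $b$ in its domain.

Our standing assumption is that $m$ is $\omega$-continuous and that, for some constant $\Lambda>0$,
\begin{equation}\label{hp:strict}
\sigma\,\omega(1/\sigma)\leq\Lambda\varphi(\sigma)\qquad\forall\sigma>0
\end{equation}
in the strictly hyperbolic case, or
\begin{equation}\label{hp:weak}
\sigma\leq\Lambda\varphi\left(\frac{\sigma}{\sqrt{\omega(1/\sigma)}}\right)\qquad\forall\sigma>0
\end{equation}
in the weakly hyperbolic case. These are the hypotheses of the local existence theorem \cite{hirosawa,gg:derloss}, which we recall for context and do not use.

\begin{thmbibl}\label{thm:existence}
Under the standing assumption, let $r_{0}>0$ and $(u_{0},u_{1})\in\G_{\varphi,r_{0},3/4}(A)\times\G_{\varphi,r_{0},1/4}(A)$. Then (\ref{pbm:eq}), (\ref{pbm:data}) has a solution in
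$$C^{1}\left([0,T];\G_{\varphi,r(t),1/4}(A)\right)\cap C^{0}\left([0,T];\G_{\varphi,r(t),3/4}(A)\right)$$
for some $T>0$ and some nonincreasing $r:[0,T]\to(0,r_{0}]$.
\end{thmbibl}

The result we prove is Theorem~2.1 of~\cite{gg:uniq}.

\begin{thm}[Ghisi and Gobbino]\label{thm:main}
Under the standing assumption, let $r_{0}>0$, and let $(u_{0},u_{1})\in\G_{\varphi,r_{0},3/2}(A)\times\G_{\varphi,r_{0},1}(A)$ satisfy
\begin{equation}\label{hp:main}
|\langle Au_{0},u_{1}\rangle|+\left||A^{1/2}u_{1}|^{2}-\m{u_{0}}|Au_{0}|^{2}\right|\neq0.
\end{equation}
Let $T>0$, let $r:[0,T]\to(0,r_{0}]$ be nonincreasing, and let $v_{1}$, $v_{2}$ be solutions of (\ref{pbm:eq}), (\ref{pbm:data}) belonging to
\begin{equation}\label{hp:reg}
C^{2}\left([0,T];\G_{\varphi,r(t),1/2}(A)\right)\cap
C^{1}\left([0,T];\G_{\varphi,r(t),1}(A)\right)\cap
C^{0}\left([0,T];\G_{\varphi,r(t),3/2}(A)\right).
\end{equation}
Then the following statements hold.
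\begin{enumerate}
\item[(1)] The solutions $v_{1}$ and $v_{2}$ coincide in $[0,T_{1}]$ for some $T_{1}\in(0,T]$.
\item[(2)] If $T_{*}$ is the supremum of all such $T_{1}$, and $v$ is the common restriction of $v_{1}$ and $v_{2}$ to $[0,T_{*}]$, then either $T_{*}=T$ or
\begin{equation}\label{th:limit}
|\langle Av(T_{*}),v'(T_{*})\rangle|+\left||A^{1/2}v'(T_{*})|^{2}-\m{v(T_{*})}|Av(T_{*})|^{2}\right|=0.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
The proof uses the weight $\varphi$ only for $v_{2}$. For $v_{1}$ it is enough to assume (\ref{hp:reg}) with each $\G_{\varphi,r(t),\alpha}(A)$ replaced by $D(A^{\alpha})$.
\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{Technical lemmata}

The first lemma provides the time change.

\begin{lemma}\label{lemma:time}
Let $\psi_{1},\psi_{2}\in C^{2}([0,T];\re)$ satisfy
$$\psi_{i}(0)=0,\qquad\psi_{i}'(0)=a,\qquad\psi_{i}''(0)=b\qquad(i=1,2),$$
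where $(a,b)\neq(0,0)$. Then there exist $T_{0}\in(0,T]$, a constant $K>0$, and a function $\tau:[0,T_{0}]\to[0,T]$ of class $C^{1}$ such that $\tau(0)=0$, $\psi_{2}\circ\tau=\psi_{1}$, and
\begin{equation}\label{th:time}
|\tau'(t)-1|\leq K\max_{s\in[0,t]}|\psi_{1}''(s)-\psi_{2}''(\tau(s))|
\qquad\forall t\in[0,T_{0}].
\end{equation}
\end{lemma}

\begin{proof}
Changing the sign of both functions if necessary, we may assume that $a>0$, or that $a=0$ and $b>0$. Then $\psi_{1}'$ and $\psi_{2}'$ are positive in some interval $(0,\delta]$. As $t\to0^{+}$, the ratio $2\psi_{2}/(\psi_{2}')^{2}$ tends to $0$ in the first case and to $1/b$ in the second. Hence there is a constant $K$ such that
$$2\psi_{2}\leq K(\psi_{2}')^{2}\qquad\mbox{in }[0,\delta].$$

Choose $T_{0}\in(0,\delta]$ with $\psi_{1}(T_{0})\leq\psi_{2}(\delta)$, and define $\tau:[0,T_{0}]\to[0,\delta]$ by $\psi_{2}(\tau(t))=\psi_{1}(t)$. This function is continuous and vanishes at $0$. In $(0,T_{0}]$ it is of class $C^{1}$, with $\tau'=\psi_{1}'/\psi_{2}'(\tau)>0$, and therefore
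$$\frac{d}{dt}\left[(\psi_{1}')^{2}-\psi_{2}'(\tau)^{2}\right]=2\psi_{1}'\cdot\left(\psi_{1}''-\psi_{2}''(\tau)\right).$$
The expression in square brackets is continuous in $[0,T_{0}]$ and vanishes at $0$. If $M(t)$ denotes the maximum in (\ref{th:time}), integration gives
$$\left|\psi_{1}'(t)^{2}-\psi_{2}'(\tau(t))^{2}\right|\leq2\psi_{1}(t)M(t)=2\psi_{2}(\tau(t))M(t)\leq K\psi_{2}'(\tau(t))^{2}M(t).$$
Dividing by $\psi_{2}'(\tau(t))^{2}$, and recalling that $\tau'>0$, we obtain
$$|\tau'(t)-1|\leq|\tau'(t)^{2}-1|\leq KM(t)\qquad\forall t\in(0,T_{0}].$$
Since $M(t)\to0$ as $t\to0^{+}$, it follows that $\tau$ is of class $C^{1}$ up to $t=0$, with $\tau'(0)=1$.
\end{proof}

The second lemma is the linear estimate of \cite{dgcs,cjs}. From now on $\gamma_{1},\gamma_{2},\ldots$ are positive constants independent of $\lambda$, $k$, $s$, $t$.

\begin{lemma}\label{lemma:linear}
Let $c:[0,T]\to[0,+\infty)$ be $\omega$-continuous. Assume either that $c\geq\nu>0$ and (\ref{hp:strict}) holds, or that (\ref{hp:weak}) holds. For $\lambda\geq0$ consider the system in $\re^{2}$
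\begin{equation}\label{eq:linear}
Y'=\lambda B(t)Y,\qquad B(t):=\begin{pmatrix}0&1\\-c(t)&0\end{pmatrix},
\end{equation}
and let $R_{\lambda}(t,s)$ be its propagator, namely the matrix that maps $Y(s)$ to $Y(t)$.

Then for every $r>0$ there exist $S\in(0,T]$ and $\gamma_{1}$ such that
\begin{equation}\label{th:linear}
\lambda^{2}\|R_{\lambda}(t,s)\|^{2}\leq\gamma_{1}\left(1+\lambda^{4}e^{r\varphi(\lambda)}\right)
\qquad\forall\lambda\geq0,\quad 0\leq s\leq t\leq S.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\leq1$ the matrices $R_{\lambda}(t,s)$ are uniformly bounded by Gronwall's lemma, so let $\lambda\geq1$. Extend $c$ by the constant $c(T)$ to the right of $T$, and for $\ep>0$ set
$$\cep(t):=\omega(\ep)+\frac{1}{\ep}\int_{t}^{t+\ep}c(\sigma)\,d\sigma.$$
If $L$ is the $\omega$-continuity constant of $c$, then $|\cep'|\leq L\omega(\ep)/\ep$ and $|\cep-c|\leq(L+1)\omega(\ep)$. Along a solution $Y=(x,y)$ of (\ref{eq:linear}), the energy $E:=\cep x^{2}+y^{2}$ therefore satisfies
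$$E'=\cep'x^{2}+2\lambda(\cep-c)xy\leq(L+1)\left[\frac{\omega(\ep)}{\ep\,\cep}+\frac{\lambda\,\omega(\ep)}{\sqrt{\cep}}\right]E.$$
We now choose $\ep$ as a function of $\lambda$.
\begin{itemize}
\item In the first case take $\ep=1/\lambda$. Since $\cep\geq\nu$, by (\ref{hp:strict}) the bracket is at most $(\nu^{-1}+\nu^{-1/2})\Lambda\varphi(\lambda)$.
\item In the second case define $\ep$ by $\lambda\ep\sqrt{\omega(\ep)}=1$. Since $\cep\geq\omega(\ep)$, the bracket is at most $2/\ep$. By (\ref{hp:weak}) with $\sigma=1/\ep$, this is at most $2\Lambda\varphi(\lambda)$.
\end{itemize}
In both cases $E'\leq\gamma_{2}\varphi(\lambda)E$. Moreover $\ep\leq\ep_{1}$, where $\ep_{1}$ is the value corresponding to $\lambda=1$. Thus $\cep\leq\omega(\ep_{1})+\max c$, while $\cep\geq\nu$ in the first case and $\cep\geq\omega(\ep)\geq(\lambda\ep_{1})^{-2}$ in the second. It follows that $|Y|^{2}/(\gamma_{3}\lambda^{2})\leq E\leq\gamma_{3}|Y|^{2}$, and hence
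$$|Y(t)|^{2}\leq\gamma_{3}^{2}\lambda^{2}e^{\gamma_{2}\varphi(\lambda)(t-s)}|Y(s)|^{2}\qquad(0\leq s\leq t\leq T).$$
This gives (\ref{th:linear}) with $S:=\min\{T,r/\gamma_{2}\}$.
\end{proof}

\subsection{A time change}

Let $v_{1}$ and $v_{2}$ be as in Theorem~\ref{thm:main}, and write $r$ for $r(T)$. The functions
$$\psi_{i}(t):=|A^{1/2}v_{i}(t)|^{2}-|A^{1/2}u_{0}|^{2}\qquad(i=1,2)$$
are of class $C^{2}$, and by (\ref{pbm:eq})
\begin{equation}\label{eq:psi}
\psi_{i}'=2\langle Av_{i},v_{i}'\rangle,\qquad
\psi_{i}''=2|A^{1/2}v_{i}'|^{2}-2\m{v_{i}}|Av_{i}|^{2}.
\end{equation}
By (\ref{pbm:data}) and (\ref{hp:main}) they satisfy the assumptions of Lemma~\ref{lemma:time}. Let $T_{0}$, $K$, $\tau$ be given by that lemma. Since $\psi_{2}\circ\tau=\psi_{1}$, the two solutions now share one coefficient:
\begin{equation}\label{defn:c}
c(t):=\m{v_{1}(t)}=\m{v_{2}(\tau(t))}\qquad\forall t\in[0,T_{0}].
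\end{equation}
This function is $\omega$-continuous, because $\psi_{1}$ is Lipschitz continuous and $\omega(n\sigma)\leq n\,\omega(\sigma)$ for every positive integer $n$. Lemma~\ref{lemma:linear} thus applies in $[0,T_{0}]$, and provides $S\in(0,T_{0}]$ for which (\ref{th:linear}) holds.

We introduce the pairs
$$U=(z,w):=\left(A^{1/2}v_{1},v_{1}'\right),\qquad
V=(\hat z,\hat w):=\left((A^{1/2}v_{2})\circ\tau,\ v_{2}'\circ\tau\right),$$
which by (\ref{hp:reg}) are bounded in $\G_{\varphi,r,1}(A)\times\G_{\varphi,r,1}(A)$, and we set $X:=V-U$. Let $U_{k},V_{k},X_{k}\in\re^{2}$ be their components along $e_{k}$. From (\ref{pbm:eq}) and (\ref{defn:c}) we have $U_{k}'=\lk BU_{k}$ and $V_{k}'=\tau'\lk BV_{k}$. Hence
$$X_{k}'=\lk BX_{k}+(\tau'-1)\lk BV_{k},\qquad X_{k}(0)=0,$$
and Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
X_{k}(t)=\int_{0}^{t}(\tau'(s)-1)\,\lk R_{\lk}(t,s)B(s)V_{k}(s)\,ds.
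\end{equation}

\subsection{Local uniqueness}

Let $D(t):=\max_{[0,t]}|\tau'-1|$, and let $t\in[0,S]$. From (\ref{eq:duhamel}), (\ref{th:linear}) and the Cauchy--Schwarz inequality we obtain
$$|X_{k}(t)|^{2}\leq\gamma_{4}\,tD(t)^{2}\int_{0}^{t}\left(1+\lk^{4}e^{r\varphi(\lk)}\right)|V_{k}(s)|^{2}\,ds.$$
The weight is the one in (\ref{defn:norm}) with $\alpha=1$. Summing over $k$, we find that in the norm of $H\times H$
\begin{equation}\label{est:X}
|X(t)|\leq\gamma_{5}\,tD(t).
\end{equation}

On the other hand, (\ref{eq:psi}) and (\ref{defn:c}) give
$$\psi_{2}''\circ\tau-\psi_{1}''=2\langle A(\hat w+w),\hat w-w\rangle-2c\,\langle A(\hat z+z),\hat z-z\rangle.$$
Since $z$, $w$, $\hat z$, $\hat w$ are bounded in $D(A)$, the right-hand side is at most $\gamma_{6}|X|$ in absolute value. Therefore (\ref{th:time}) yields
\begin{equation}\label{est:D}
D(t)\leq K\gamma_{6}\max_{s\in[0,t]}|X(s)|.
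\end{equation}

As $tD(t)$ is nondecreasing, (\ref{est:X}) and (\ref{est:D}) imply that $D(t)\leq K\gamma_{5}\gamma_{6}\,tD(t)$. Choosing $T_{1}\in(0,S]$ with $K\gamma_{5}\gamma_{6}T_{1}<1$, we deduce that $D(T_{1})=0$. In $[0,T_{1}]$ we then have $\tau(t)=t$ and, by (\ref{est:X}), $X(t)=0$. In particular $v_{1}'=v_{2}'$ in this interval, and since $v_{1}(0)=v_{2}(0)$ statement~(1) follows.

\subsection{Continuation}

By continuity, $v_{1}=v_{2}$ and $v_{1}'=v_{2}'$ in $[0,T_{*}]$. Suppose that $T_{*}<T$ and that (\ref{th:limit}) fails. The translates $v_{i}(T_{*}+\cdot)$ then satisfy all the assumptions of the theorem in $[0,T-T_{*}]$, with both $r_{0}$ and $r(t)$ replaced by $r(T)$. By statement~(1) they coincide near $0$, against the definition of $T_{*}$. This proves statement~(2). \qed

\begin{rmk}\label{rmk:spectral}
The basis of eigenvectors served only to obtain (\ref{est:X}). For a general $A$ one takes $\varphi$ Borel measurable, and replaces the sum (\ref{defn:norm}) by an integral with respect to the spectral measure of $A^{1/2}$. Let $P_{n}$ be the spectral projection of $A^{1/2}$ associated with $[0,n]$. On its range $A^{1/2}$ is bounded, and the propagator of $Y'=B(t)A^{1/2}Y$ is obtained by substituting $A^{1/2}$ for $\lambda$ in the entire function $\lambda\mapsto R_{\lambda}(t,s)$. Thus (\ref{eq:duhamel}) holds with $P_{n}X$, $P_{n}V$, $A^{1/2}$ in place of $X_{k}$, $V_{k}$, $\lk$. By (\ref{th:linear}) and the spectral theorem, $|P_{n}X(t)|\leq\gamma_{5}\,tD(t)$ with $\gamma_{5}$ independent of $n$. Letting $n\to\infty$ gives (\ref{est:X}).
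\end{rmk}

\section{Open problems}\label{sec:open}

We close with two questions, adapted from those in~\cite{gg:uniq}, on which the present argument is silent.

The first is about data satisfying (\ref{eq:as}). Lemma~\ref{lemma:time} is false when $a=b=0$. For $\psi_{1}(t)=8t^{3}$ and $\psi_{2}(t)=t^{3}$ one has $\tau(t)=2t$, so the left-hand side of (\ref{th:time}) equals $1$, while the right-hand side tends to $0$ with $t$.

\begin{open}
Among the data satisfying (\ref{eq:as}), for which ones is the local solution unique?
\end{open}

The second is about regularity. Both the factor $\lk$ in (\ref{eq:duhamel}) and the use of $\psi_{i}''$ require more derivatives than Theorem~\ref{thm:existence} provides in general.

\begin{open}
Let the data be as in Theorem~\ref{thm:existence}, with $\langle A^{3/4}u_{0},A^{1/4}u_{1}\rangle\neq0$. Is the solution locally unique in the class given by that theorem?
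\end{open}

\end{document}
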